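# Optimal complexity of optimization problems with variational inequality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a convex function over the solution set of a monotone Cartesian variational inequality (VI). For a bounded mapping and a nondifferentiable objective, Kaushik and Yousefian proved suboptimality $O(N^{-(1/2-b)})$ and dual gap $O(N^{-b})$ after $N$ iterations, where $0<b<1/2$. We determine the oracle complexity of this problem up to absolute constants. (i) We give a deterministic method that attains suboptimality $O(N^{-1/2})$ together with dual gap $O(N^{-1/4})$ on the same problem class. For a Lipschitz mapping and a smooth objective, it attains $O(N^{-2})$ together with $O(N^{-1/2})$. (ii) We prove matching lower bounds for all randomized methods. They hold for every pair of small tolerances, every number of blocks, and every degree of Hölder smoothness at either level. In particular, the complexity $O(\epsilon^{-4})$ for equal tolerances cannot be improved, even for a linear objective. (iii) We obtain the corresponding tight bounds for bilevel VIs.

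**Key words.** first-order methods, variational inequalities, oracle complexity, lower bounds, equilibrium selection

**AMS subject classifications.** 65K15, 90C33, 90C25, 90C60

## 1. Introduction

Monotone equilibrium models often have many solutions, and one may wish to choose among them according to a secondary criterion. This leads to the problem

$$\text{minimize } f(x)\quad\text{subject to } x\in S\triangleq \mathrm{SOL}(X,F). \tag{P}$$

The function $f:\mathbb R^n\to\mathbb R$ is convex, the set $X=\prod_{i=1}^dX_i$ is compact and convex, and $F:X\to\mathbb R^n$ is monotone. The set $S$ consists of the points $x\in X$ with $F(x)^T(y-x)\ge0$ for all $y\in X$. Let $f^*$ be the optimal value. Following [10], we assess a point $x\in X$ by its suboptimality $f(x)-f^*$, which is to be bounded from above, and by the dual gap

$$\mathrm{GAP}(x)\triangleq\sup_{y\in X}F(y)^T(x-y).$$

The dual gap is convex and nonnegative on $X$. For continuous $F$, it vanishes exactly on $S$.

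### 1.1. Motivating examples

**Example 1.1 (Equilibrium selection).** Let $X_i$ be the strategy set of player $i$ in a monotone game, and let $F$ collect the players' partial gradients. Then (P) asks for a Nash equilibrium of least social cost $f$. The two error measures describe different things, so there is no reason for their tolerances to agree.

**Example 1.2 (Simple bilevel optimization).** If $F$ is the gradient of a convex function, then $S$ is its set of minimizers over $X$. With access to function values, the two-level problem is then no harder than a single-level one, up to logarithmic factors [23]. It is natural to ask whether this remains true for a general monotone $F$.

### 1.2. Existing methods and the research gap

The known rates for (P) come from Tikhonov regularization, in which a VI method is applied to $F+\eta\tilde\nabla f$ with a small or vanishing $\eta$. Kaushik and Yousefian [10, Theorem 3.3] showed that $N$ iterations of a randomized block method give

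$$\mathsf E[f(\bar x_N)]-f^*\le O(N^{-(1/2-b)}),\qquad \mathsf E[\mathrm{GAP}(\bar x_N)]=O(N^{-b}),\qquad 0<b<\tfrac12. \tag{1.1}$$

Taking $b=1/4$ gives complexity $O(\epsilon^{-4})$. The same complexity was obtained for nested VIs by Lampariello, Priori, and Sagratella [13], and for nonsmooth stochastic bilevel VIs by Khalafi and Boob [11].

For Lipschitz mappings, Samadi and Yousefian [21] obtained the pair $O(N^{-(1-b)})$, $O(N^{-b})$ with $0<b<1$. Inertial, composite, and infinite-dimensional versions appear in [1, 4]. The recent accelerated scheme of Boţ, Chenchene, and Hulett [2] exhibits the same pair of exponents with a different lower-level measure.

Without strong convexity or an error bound, each of these results pays for a faster objective rate with a slower feasibility rate. To our knowledge, it has been open whether this trade-off is necessary, and no lower bounds beyond the single-level ones have been available for these two criteria.

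### 1.3. Summary of contributions

Suppose that $F$ and $\tilde\nabla f$ are Hölder continuous with exponents $\nu,\mu\in[0,1]$ and constants $L_F,L_f$. Let $C_f$ bound $\|\tilde\nabla f\|$ and let $D$ bound the diameter of $X$. Given a tolerance $\epsilon_f$ for suboptimality and a tolerance $\epsilon_F$ for the gap, define

$$e_F\triangleq\frac{\epsilon_F}{L_FD^{1+\nu}},\qquad e_f\triangleq\frac{\epsilon_f}{C_fD},\qquad \bar e_f\triangleq\frac{\epsilon_f}{L_fD^{1+\mu}},$$

$$\mathcal N_F\triangleq\big(e_F\max\{e_F,e_f\}\big)^{-\frac2{1+\nu}},\qquad \mathcal N_f\triangleq\min\Big\{e_f^{-2},\ \bar e_f^{\,-\frac2{1+3\mu}}\Big\}. \tag{1.2}$$

**(i) A faster method.** We solve (P) with $O(d\mathcal N_F)$ block evaluations of $F$ and $O(d(1+\mathcal N_f))$ block evaluations of $\tilde\nabla f$ (Theorem 3.3). Once $e_f\le e_F$, further accuracy in the objective does not increase the bound on evaluations of $F$. The table compares the rates (suboptimality, gap) at a common gap rate.

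| Setting | Earlier work | This paper |
|---|---|---|
| Bounded $F$, nonsmooth $f$ | $(N^{-1/4},N^{-1/4})$ [10, 11] | $(N^{-1/2},N^{-1/4})$ |
| Lipschitz $F$, smooth $f$ | $(N^{-1/2},N^{-1/2})$ [21] | $(N^{-2},N^{-1/2})$ |
| Lipschitz bilevel VI | $(N^{-1/2},N^{-1/2})$ [1, 4, 21] | $(N^{-1},N^{-1/2})$ |

**(ii) Matching lower bounds.** In sufficiently high dimension, both evaluation counts are optimal among all randomized methods (Theorem 4.5). Thus (1.1) can be improved for every $b\le1/4$, while for $b>1/4$ neither exponent can be increased. The question in Example 1.2 has a negative answer.

**(iii) Bilevel VIs.** We also determine the complexity when the upper level is a monotone VI (Theorem 5.1).

**Outline of the paper.** Section 2 describes the method and Section 3 analyzes it. Section 4 proves the lower bounds, Section 5 treats bilevel VIs, and Section 6 concludes.

**Notation.** We use the Euclidean norm and write $\mathcal P_Y$ for the projection onto $Y$. The $i$th blocks of $x$ and $F$ are $x^{(i)}$ and $F_i$. We put $V_x(u)\triangleq\frac12\|u-x\|^2$ and $r_+\triangleq\max\{r,0\}$, and we use the convention $0^0=1$. The unit ball of $\mathbb R^k$ is $\mathbb B_k$, and $\mathbf 1$ is the all-ones vector. Unless the problem parameters are declared fixed, the constants in $O(\cdot)$ are absolute from now on.

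## 2. Outline of the algorithm

**Assumption 2.1.** The following hold for some $\nu,\mu\in[0,1]$ and all $x,y\in X$.

(a) Each $X_i$ is nonempty, compact, and convex, and $\|x-y\|\le D$.

(b) The function $f$ is convex, and it has a subgradient selection with $\|\tilde\nabla f(x)\|\le C_f$ and $\|\tilde\nabla f(x)-\tilde\nabla f(y)\|\le L_f\|x-y\|^\mu$.

(c) The mapping $F$ is continuous and monotone on $X$, and $\|F(x)-F(y)\|\le L_F\|x-y\|^\nu$.

Under this assumption $S$ is nonempty and compact [5, Corollary 2.2.5], so (P) has a solution. The hypotheses of [10, Theorem 3.3], where $\|F\|\le C_F$, imply Assumption 2.1 with $\nu=\mu=0$, $L_F=2C_F$, and $L_f=2C_f$.

**Definition 2.2 (Oracle model).** A *block call* returns $F_i(x)$ or $\tilde\nabla_if(x)$ for a chosen $x\in X$ and a chosen index $i$. A method knows $X$ and the constants of Assumption 2.1. It makes a bounded number of adaptive, possibly randomized, block calls and returns $\bar x\in X$. It is *$(\epsilon_f,\epsilon_F)$-accurate* if $\mathsf E[f(\bar x)]-f^*\le\epsilon_f$ and $\mathsf E[\mathrm{GAP}(\bar x)]\le\epsilon_F$ on every instance.

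The quantities $e_F,e_f,\bar e_f$ are unchanged when $x$, $F$, and $f$ are rescaled. In Sections 2 and 3 we therefore assume that

$$D=L_F=C_f=1,\qquad\text{so that}\qquad \epsilon_F=e_F,\quad \epsilon_f=e_f,\quad L_f=e_f/\bar e_f.$$

For $e_F,e_f\in(0,1]$, we set

$$\delta\triangleq\frac{\max\{e_F,e_f\}}{10},\quad m\triangleq\Big\lceil\Big(\frac{6\delta^\nu}{e_F}\Big)^{\frac2{1+\nu}}\Big\rceil,\quad \rho\triangleq\frac{\delta}{\sqrt m},\quad\alpha\triangleq\frac{\rho^{1-\nu}}2,\quad K\triangleq\Big\lceil\frac{12}{\delta^2}\Big\rceil.$$

The method keeps a global state $(c,p,y,Y)$, consisting of a center $c$, a moving point $p$ near $c$, a nearby point $y$ of small gap, and a convex set $Y\supseteq S$. The first procedure renews this state through a series of *tests*.

**Algorithm 2.1: Restore$(c)$.**

1. Begin a new test with $u_0:=c$.
2. For $j=0,\dots,m-1$, compute
$$v_j:=\mathcal P_X(u_j-\alpha F(u_j)),\qquad u_{j+1}:=\mathcal P_X(u_j-\alpha F(v_j)).$$
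As soon as $\|u_{j+1}-c\|>\delta$, the test *fails*: set $c:=(c+u_{j+1})/2$ and return to step 1.
3. Otherwise the test *passes*. Store the center $c$ and set
$$p:=c,\qquad y:=\frac1m\sum_{j=0}^{m-1}v_j,\qquad Y:=\{x\in X: F(y)^T(x-y)\le0\}.$$

The second procedure substitutes for the unavailable step $\mathcal P_S(z-g)$.

**Algorithm 2.2: Prox$(z,g)$.** Set $T:=\lceil(1+\|g\|)/\delta\rceil$. For $j=1,\dots,T$:

1. Set $p:=\mathcal P_Y\big(\frac{Tp+z-g}{T+1}\big)$ and record $(p_j,y_j):=(p,y)$.
2. If $\|p-c\|>\delta$, call Restore$((c+p)/2)$.
3. If at least $K$ tests have been made during this call of Prox, leave the loop.

Return the average $(z^+,\hat z^+)$ of the recorded pairs.

The outer loop is an accelerated gradient method. With $\varepsilon\triangleq e_f/4$, its weights are

$$A_k\triangleq\frac1\varepsilon\Big(\frac{\varepsilon}{8L_f}\Big)^{\frac2{1+\mu}}k^{\frac{1+3\mu}{1+\mu}},\qquad a_k\triangleq A_k-A_{k-1},\qquad\lambda_k\triangleq\frac{a_k}{A_k}.$$

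**Algorithm 2.3: Main method.** Call Restore at any point of $X$ and set $x_0=\hat x_0=z_0:=y$. For $k=1,2,\dots$:

1. Set $q_k:=(1-\lambda_k)x_{k-1}+\lambda_kz_{k-1}$.
2. Set $(z_k,\hat z_k):=\text{Prox}(z_{k-1},a_k\tilde\nabla f(q_k))$.
3. Set $(x_k,\hat x_k):=(1-\lambda_k)(x_{k-1},\hat x_{k-1})+\lambda_k(z_k,\hat z_k)$.
4. Let $\kappa_k$ be the number of tests made in the first $k$ calls of Prox. Stop if $\varepsilon A_k\ge3/2$ or $\kappa_k\ge K$.

Return $\bar x:=x_k$ if $e_f\le e_F$, and $\bar x:=\hat x_k$ otherwise.

**Remark 2.3 (Origin of the ingredients).** A test runs the extragradient method [12, 17], and the midpoint step is Krasnosel'skii averaging. Alternating between feasibility and objective steps goes back to Polyak [20]. Step 1 of Prox is modeled on Lan's gradient sliding [14], and the treatment of Hölder gradients follows Nesterov [19]. Charging oracle calls to a decrease in distance is also used for the infeasible projections of Garber and Kretzu [6]. The point of the present combination is that every test within Prox, whether it passes or fails, lowers the potential that controls the objective error. After $K$ tests the objective is therefore already accurate.

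### 2.1. Preliminaries

We will use the identity

$$V_x\big(\tfrac{u+u'}2\big)=\tfrac12V_x(u)+\tfrac12V_x(u')-\tfrac18\|u-u'\|^2 \tag{2.1}$$

and the following form of the standard extragradient estimate.

**Lemma 2.4.** Every step of a test satisfies $\|v_j-u_{j+1}\|\le\frac12\max\{\rho,\|v_j-u_j\|\}$ and

$$\alpha F(x)^T(v_j-x)\le V_x(u_j)-V_x(u_{j+1})+\rho^2/8\qquad\text{for all }x\in X. \tag{2.2}$$

*Proof.* See Appendix A.1. ∎

**Definition 2.5.** A pair $(x,\hat x)\in X\times X$ is *certified* if

$$\mathrm{GAP}(\hat x)\le e_F/2,\qquad\|x-\hat x\|\le5\delta,\qquad\mathrm{GAP}(x)\le e_F/2+5\delta.$$

Since GAP is convex, convex combinations of certified pairs are certified.

## 3. Convergence rate analysis

We first show that a test either moves the center toward all of $S$ or finds a nearby point of small gap.

**Lemma 3.1.** Let Assumption 2.1 hold.

(a) A failed test decreases $V_{x^*}(c)$ by at least $\delta^2/16$ for every $x^*\in S$. Hence one call of Restore makes at most $K$ tests.

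(b) After a passed test, $\|y-c\|\le3\delta$, $\mathrm{GAP}(y)\le e_F/2$, and $S\cup\{y\}\subseteq Y$.

*Proof.* (a) For $x=x^*$, the left side of (2.2) is nonnegative. Summing up to the step at which the test fails, and using $m\rho^2=\delta^2$, gives $V_{x^*}(u_{j+1})\le V_{x^*}(c)+\delta^2/8$. By (2.1), the value at the new center is at most $V_{x^*}(c)+\delta^2/16-\delta^2/8$. Since $V_{x^*}\le1/2$ on $X$, there are at most $8/\delta^2+1\le K$ tests.

(b) All $u_j$ lie within $\delta$ of $c$. With $r=\|v_j-u_j\|$, Lemma 2.4 gives $r\le2\delta+\frac12\max\{\rho,r\}$. As $\rho\le\delta$, it follows that $\max\{\rho,r\}\le4\delta$. Thus $\|v_j-u_{j+1}\|\le2\delta$ and $\|v_j-c\|\le3\delta$, and averaging gives $\|y-c\|\le3\delta$.

For $x\in X$ we have $V_x(c)-V_x(u_m)=(c-u_m)^T(\frac{c+u_m}2-x)\le\delta$. Summing (2.2) therefore yields

$$\mathrm{GAP}(y)\le\frac{\delta+\delta^2/8}{m\alpha}\le3\delta^\nu m^{-\frac{1+\nu}2}\le\frac{e_F}2.$$

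Finally, $y\in Y$ by definition, and $F(y)^T(y-x^*)\ge F(x^*)^T(y-x^*)\ge0$ for $x^*\in S$. ∎

The next result shows that Prox satisfies the inequality of an exact projection onto $S$, up to a telescoping term, with an additional gain for each test.

**Proposition 3.2.** Let Assumption 2.1 hold, fix $x^*\in S$, and write $V=V_{x^*}$. Consider a call Prox$(z,g)$ with $z\in X$ that makes $\kappa$ tests. Let $W$ and $W^+$ be the values of $V(c)+V(p)$ before and after the call. Then $\kappa\le2K$, the pair $(z^+,\hat z^+)$ is certified, and

$$g^T(z^+-x^*)+\tfrac12\|z^+-z\|^2\le V(z)-V(z^+)+W-W^+-\frac{\kappa\delta^2}8. \tag{3.1}$$

*Proof.* The bound on $\kappa$ follows from step 3 and Lemma 3.1(a).

Whenever step 1 begins, $\|p-c\|\le\delta$ and hence $\|p-y\|\le4\delta$. Since $y\in Y$ and projections are nonexpansive,

$$\|p_j-y_j\|\le\|p-y\|+\frac{\|z-p-g\|}{T+1}\le5\delta.$$

Since $p_j\in Y$, we have $F(y_j)^T(p_j-y_j)\le0$. Hence, for all $x\in X$,

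$$F(x)^T(p_j-x)\le F(x)^T(y_j-x)+(F(x)-F(y_j))^T(p_j-y_j)\le e_F/2+5\delta. \tag{3.2}$$

So every recorded pair is certified, and so is their average.

To prove (3.1), consider the convex function

$$\Phi(x)\triangleq g^T(x-x^*)+\tfrac12\|x-z\|^2+V(x)-V(z).$$

The point $p_j$ minimizes $g^Tx+\frac12\|x-z\|^2+\frac T2\|x-p\|^2$ over $Y$, where $p$ is the moving point before step 1. This function is $(T+1)$-strongly convex. Comparing its values at $p_j$ and $x^*\in Y$ gives $\Phi(p_j)\le T(V(p)-V(p_j))$. Thus step 1 changes $V(c)+V(p)$ by at most $-\Phi(p_j)/T$.

Suppose step 2 calls Restore. By (2.1), replacing both $c$ and $p$ by their midpoint decreases $V(c)+V(p)$ by at least $\delta^2/4$. By Lemma 3.1(a), each failed test decreases $2V(c)$ by a further $\delta^2/8$. Exactly one test passes, and then $p=c$. Hence step 2 decreases $V(c)+V(p)$ by at least $\delta^2/8$ per test.

Let $T'\le T$ be the number of recorded pairs. Adding these changes and using the convexity of $\Phi$, we obtain

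$$\frac{T'}T\,\Phi(z^+)\le W-W^+-\frac{\kappa\delta^2}8.$$

If $T'=T$, this is (3.1). If $T'<T$, then $\kappa\ge K$, and the right side is at most $1-3/2<0$. In that case $\Phi(z^+)<0$, so $\Phi(z^+)\le\frac{T'}T\Phi(z^+)$ and (3.1) follows again. ∎

**Theorem 3.3 (Complexity of Algorithm 2.3).** Let Assumption 2.1 hold and let $e_F,e_f\in(0,1]$. Algorithm 2.3 returns $\bar x\in X$ with

$$f(\bar x)-f^*\le\epsilon_f,\qquad\mathrm{GAP}(\bar x)\le\epsilon_F.$$

It makes $O(d\mathcal N_F)$ block calls to $F$. When run with the better of the two admissible parameter pairs $(\mu,L_f)$ and $(0,2C_f)$, it makes $O(d(1+\mathcal N_f))$ block calls to $\tilde\nabla f$.

*Proof.* Let $x^*$ solve (P), and put $r_k=\|z_k-z_{k-1}\|$, so that $\|x_k-q_k\|=\lambda_kr_k$. By Assumption 2.1(b),

$$f(x_k)\le f(q_k)+\tilde\nabla f(x_k)^T(x_k-q_k)\le f(q_k)+\tilde\nabla f(q_k)^T(x_k-q_k)+L_f(\lambda_kr_k)^{1+\mu}.$$

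Multiply by $A_k$ and substitute $A_kx_k=A_{k-1}x_{k-1}+a_kz_k$. The subgradient inequality at $q_k$, applied to $x_{k-1}$ and to $x^*$, gives

$$A_k(f(x_k)-f^*)\le A_{k-1}(f(x_{k-1})-f^*)+a_k\tilde\nabla f(q_k)^T(z_k-x^*)+L_fa_k\lambda_k^\mu r_k^{1+\mu}. \tag{3.3}$$

We have $a_k\le2A_1k^{2\mu/(1+\mu)}$ and $\lambda_k\le2/k$. Therefore

$$a_k^{\frac{1+\mu}2}\lambda_k^\mu\le4A_1^{\frac{1+\mu}2}=\frac{\varepsilon^{(1-\mu)/2}}{2L_f},$$

and consequently

$$L_fa_k\lambda_k^\mu r_k^{1+\mu}\le\tfrac12(a_k\varepsilon)^{\frac{1-\mu}2}(r_k^2)^{\frac{1+\mu}2}\le\tfrac12a_k\varepsilon+\tfrac12r_k^2.$$

Insert this bound and (3.1) into (3.3), and sum. Initially $V(z_0)+W\le3/2$, so

$$A_k(f(x_k)-f^*)\le\frac32+\frac{\varepsilon A_k}2-\frac{\kappa_k\delta^2}8. \tag{3.4}$$

Under either stopping condition, (3.4) gives $f(x_k)-f^*\le3\varepsilon/2\le e_f/2$.

The pair $(x_k,\hat x_k)$ is certified. If $e_f\le e_F$, then $5\delta=e_F/2$ and $\mathrm{GAP}(x_k)\le e_F$. If $e_f>e_F$, then $5\delta=e_f/2$, so $f(\hat x_k)\le f(x_k)+5\delta\le f^*+e_f$, while $\mathrm{GAP}(\hat x_k)\le e_F/2$. In both cases $\bar x$ has the stated accuracy.

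It remains to count the calls. The initialization makes at most $K$ tests. Fewer than $K$ further tests precede the last call of Prox, and that call makes at most $2K$. Each test costs at most $d(2m+1)$ block calls. Since $6\delta^\nu/e_F\ge3/5$, the ceiling in the definition of $m$ costs only a constant factor, and

$$Km=O\big(\delta^{-2}(\delta^\nu/e_F)^{\frac2{1+\nu}}\big)=O\big((\delta e_F)^{-\frac2{1+\nu}}\big)=O(\mathcal N_F).$$

Each outer iteration costs $d$ block calls to $\tilde\nabla f$. The condition $\varepsilon A_k\ge3/2$ holds once $k\ge\frac32(32/\bar e_f)^{2/(1+3\mu)}$. For the pair $(0,2C_f)$, this threshold is $O(e_f^{-2})$. ∎

**Remark 3.4 (Projections).** The halfspace in the definition of $Y$ is needed only for (3.2). If $\|F\|\le L_FD^\nu$ on $X$, as in the setting of [10], then the normalized GAP is 1-Lipschitz and one may take $Y=X$. The method then projects only onto the sets $X_i$. It never uses values of $f$.

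Since $\mathcal N_F\le e_F^{-4/(1+\nu)}$ for every $e_f$, Theorem 3.3 gives the following rates.

**Corollary 3.5.** For every budget $N$ exceeding an absolute multiple of $d$, the tolerances can be chosen so that Algorithm 2.3 makes at most $N$ block calls in total and

$$f(\bar x)-f^*\le O\Big(\min\Big\{C_fD\big(\tfrac dN\big)^{\frac12},\ L_fD^{1+\mu}\big(\tfrac dN\big)^{\frac{1+3\mu}2}\Big\}\Big),\qquad \mathrm{GAP}(\bar x)=O\Big(L_FD^{1+\nu}\big(\tfrac dN\big)^{\frac{1+\nu}4}\Big).$$

Restarting with doubled budgets gives the same rates without fixing $N$ in advance.

## 4. Addressing the optimality of the rates

We now prove that both counts in Theorem 3.3 are necessary. The notation of this section is independent of that of the algorithms. Two classical devices are used: a maximum-type chain that reveals one coordinate per call [18], and a random orthonormal frame that hides the remaining coordinates [3, 22]. To these we add a Lipschitz monotone substitute for the subgradient of the maximum, and a hidden coordinate that amplifies the dual gap.

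### 4.1. Preliminaries

Let $J$ be a positive multiple of 16. For $v\in\mathbb R^J$, put $\lambda(v)\triangleq(\max_jv_j-1)_+$ and $G_0(v)\triangleq0$, and for $1\le j\le J$ define

$$G_j(v)\triangleq\Big(\max_{i\le j}v_i-\lambda(v)\Big)_+,\qquad Q_j(v)\triangleq G_j(v)-G_{j-1}(v).$$

The vector $Q(v)$ is nonnegative, and the sum of its entries is

$$M(v)\triangleq G_J(v)=\min\{1,(\max_jv_j)_+\}.$$

In particular, $\|Q(v)\|\le1$.

**Lemma 4.1.** (a) The map $(a,r)\mapsto(Q(a+r\mathbf 1),M(a+r\mathbf 1))$ on $\mathbb R^J\times\mathbb R$ is monotone and 2-Lipschitz.

(b) If $v_j\le v_k$ for all $j>k$, then $Q_j(v)=0$ for $j>k$, and $Q(v)$ and $M(v)$ are determined by $v_1,\dots,v_k$.

*Proof.* See Appendix A.2. ∎

Each block of our instances is $X^\circ\triangleq[0,1]\times\mathbb B_{n_0}\times\mathbb B_{n_0}$, which has diameter 3. Let $U\in\mathbb R^{n_0\times J}$ have orthonormal columns $U_1,\dots,U_J$. The linear map

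$$\Lambda_U(t,\xi,\omega)\triangleq(t,\ U^T\xi,\ U_J^T\omega)$$

has norm one and maps $X^\circ$ onto $Z\triangleq[0,1]\times\mathbb B_J\times[-1,1]$. We denote points of $Z$ by $(t,u,w)$ and define

$$a_j(u)\triangleq\frac{\sqrt J\,u_j-1}2-\frac j{16J},\qquad\bar a(u)\triangleq\frac1J\sum_{j=1}^Ja_j(u),\qquad\zeta\triangleq\frac{J^{-3/2}}{100}.$$

On $\mathbb B_J$ we have $-17/16\le\bar a\le0$.

**Definition 4.2.** For $0\le k<J$, a point $(t,\xi,\omega)\in X^\circ$ is *$k$-blind* if $|U_j^T\xi|\le\zeta$ and $|U_j^T\omega|\le\zeta$ for all $j>k$. A family of maps $\mathcal O_U$ on $X^\circ$ is a *chain* if, for each $k<J$, some map $\mathcal O^k_U$ that depends on $U$ only through $U_1,\dots,U_{k+1}$ agrees with $\mathcal O_U$ at all $k$-blind points.

The image $(t,u,w)$ of a $k$-blind point satisfies $|w|\le\zeta$ and

$$a_j(u)-a_{k+1}(u)\le\sqrt J\zeta-\frac1{16J}\le-\frac1{32J}\qquad\text{for all }j>k+1. \tag{4.1}$$

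**Lemma 4.3.** Let $X=(X^\circ)^d$ with $n_0\ge J+4dJ^2/\zeta^2$, and let $\mathcal O_U$ be a chain. Draw independent uniformly random frames $U^{(1)},\dots,U^{(d)}$. Suppose a method learns about the frames only through at most $dJ/32$ block calls of the form $(x,i)\mapsto\mathcal O_{U^{(i)}}(x^{(i)})$. Then, with probability at least $1/2$, at least $d/2$ blocks of its output are $(J/16)$-blind.

*Proof.* See Appendix A.3. ∎

### 4.2. Lower bound analysis

Let $\gamma\triangleq J^{-(1+\nu)/2}$, suppose that $\sqrt\gamma\le\tau\le1/4$, and put $\theta\triangleq\tau/80$. Then $1/\tau\le\sqrt J$ and $\zeta\le\theta$. Define a nonnegative convex function $s$ by

$$s(0)=0,\qquad s'(w)=\tau^{-1}\min\{1,(w/\theta-1)_+\}.$$

Thus $s(w)=s'(w)=0$ for $w\le\theta$, and $s(w)=(w-3\theta/2)/\tau$ for $w\ge2\theta$. At $(t,u,w)\in Z$, set

$$r\triangleq1-\frac t\tau+s(w),\qquad v\triangleq a(u)+r\mathbf 1,\qquad R\triangleq M(v)+\min\{r,0\},\qquad\ell\triangleq\bar a(u)+1-\frac t\tau,$$

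and define

$$\Psi(t,u,w)\triangleq\gamma\left(-\frac{R+s(w)}\tau,\ \ \frac{\sqrt J}2\Big(Q(v)+\frac{s(w)}J\mathbf 1\Big),\ \ s'(w)(R-\ell)\right).$$

The block mapping is $F_U\triangleq\Lambda_U^T\circ\Psi\circ\Lambda_U$, and the block objective will be $t$. There is a solution with $t=0$, but reaching it requires traversing the chain. The coordinate $w$ has no effect on the answers at blind points. Nevertheless, it supplies a comparison point that makes their gap of order at least $\gamma/\tau$ whenever $t$ is small.

**Proposition 4.4.** There is an absolute constant $C_0\ge1$ for which the following hold.

(a) $F_U$ is monotone on $X^\circ$ and vanishes at a point with $t=0$.

(b) $F_U$ is continuous, and $\|F_U(x)-F_U(x')\|\le C_0\|x-x'\|^\nu$ on $X^\circ$.

(c) The family $F_U$ is a chain.

(d) At every $(J/16)$-blind point with $t\le\tau/8$, the dual gap of $F_U$ on $X^\circ$ is at least $\gamma/(64\tau)$.

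*Proof.* Since $\Lambda_U$ has norm one and maps $X^\circ$ onto $Z$, it suffices to prove (a), (b), and (d) for $\Psi$ on $Z$.

(a) We first show that $E\triangleq R-\ell$ is nonnegative on $Z$. From $\bar a\le0$, $t\ge0$, and $s\ge0$, we get $\ell\le1$ and $\ell\le\bar a+r\le r$. If $r<0$, then $R\ge r\ge\ell$. If $r\ge0$, then $R=M(v)\ge\min\{1,\bar a+r\}\ge\ell$, because $\bar a+r$ is the mean of the entries of $v$.

Let $\Delta$ denote the difference of a quantity between two points $x_1,x_2\in Z$. Convexity of $s$ gives $s'(w_1)\Delta w\ge\Delta s\ge s'(w_2)\Delta w$. Since $E\ge0$, it follows that $\Delta(s'E)\Delta w\ge\Delta E\,\Delta s$. Therefore

$$\begin{aligned}\gamma^{-1}\Delta\Psi^T\Delta x&\ge-(\Delta R+\Delta s)\frac{\Delta t}\tau+\Delta Q^T\Delta a+\Delta s\,\Delta\bar a+(\Delta R-\Delta\ell)\Delta s\\&=\Delta R\,\Delta r+\Delta Q^T\Delta a\\&\ge\Delta M\,\Delta r+\Delta Q^T\Delta a\ \ge\ 0.\end{aligned}$$

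The last line uses the monotonicity of $\min\{r,0\}$ and Lemma 4.1(a). At $(0,-\mathbf 1/\sqrt J,0)$ we have $r=1$, $s=s'=0$, and $v_j<0$ for all $j$. Hence $\Psi$ vanishes there.

(b) Write $\Psi=\gamma(\Psi_1+\Psi_2)$, where

$$\Psi_1=\Big(-\frac M\tau,\ \frac{\sqrt J}2Q,\ s'M\Big),\qquad\Psi_2=\Big(-\frac{\min\{r,0\}+s}\tau,\ \frac{s}{2\sqrt J}\mathbf 1,\ s'h\Big),$$

and $h\triangleq\min\{r,0\}-\ell=s-r_+-\bar a$. The pair $(a,r)$ is $O(\sqrt J)$-Lipschitz on $Z$. The function $s'$ is bounded by $1/\tau\le\sqrt J$ and is $80/\tau^2$-Lipschitz. By Lemma 4.1(a), $\Psi_1$ is bounded by $O(\sqrt J)$ and is $O(J)$-Lipschitz. Hence

$$\|\Delta\Psi_1\|=O\big(\min\{\sqrt J,J\|\Delta x\|\}\big)=O\big(\gamma^{-1}\|\Delta x\|^\nu\big).$$

The functions $s$, $r$, and $h$ are $O(1/\tau)$-Lipschitz. Moreover, $s'$ varies only for $w\in[\theta,2\theta]$, and there $|h|\le3$. Thus $\Psi_2$ is Lipschitz with constant $O(\tau^{-2})=O(\gamma^{-1})$. Since $Z$ has diameter 3, (b) follows.

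(c) At a $k$-blind point we have $s(w)=s'(w)=0$. By (4.1) and Lemma 4.1(b), $Q(v)$ is supported on the first $k+1$ coordinates, and $Q(v)$ and $R$ are determined by $t,u_1,\dots,u_{k+1}$. The value of $F_U$ can therefore be computed from $U_1,\dots,U_{k+1}$.

(d) Let $x=(t,u,w)$ be the image of the given point. Applying the Cauchy–Schwarz inequality to the first $J/16$ coordinates of $u$ gives

$$\bar a(u)\ge-\frac12-\frac18-\frac{\sqrt J\zeta}2-\frac1{16}\ge-\frac34.$$

Hence $\ell\ge1/8$ at $x$. Put $\sigma\triangleq s(1/2)=\frac1{2\tau}-\frac3{160}$, so that $\sigma\ge\frac1{4\tau}\ge1$, and consider

$$y\triangleq(t+\tau\sigma,\ u,\ 1/2)\in Z.$$

Since $s(w)=0$, the quantities $r$, $v$, and $R$ have the same values at $y$ as at $x$, whereas $\ell$ becomes $\ell-\sigma$. Also, $s'(1/2)\,(1/2-w)=\sigma+\beta$, where $\beta\triangleq(3\theta/2-w)/\tau\in[0,1/32]$. Using $R\le1$, we obtain

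$$\begin{aligned}\gamma^{-1}\Psi(y)^T(x-y)&=(R+\sigma)\sigma-(\sigma+\beta)(R-\ell+\sigma)\\&=\sigma\ell-\beta(R-\ell+\sigma)\\&\ge\frac\sigma8-\frac{1+\sigma}{32}\ \ge\ \frac\sigma{16}\ \ge\ \frac1{64\tau}.\end{aligned}$$

This proves (d). ∎

**Theorem 4.5 (Lower complexity bounds).** There is an absolute constant $c_0>0$ with the following property. Fix $d\ge1$, $\nu,\mu\in[0,1]$, and positive $D,L_F,C_f,L_f,\epsilon_f,\epsilon_F$. In a sufficiently large dimension, every $(\epsilon_f,\epsilon_F)$-accurate method makes, in the worst case:

(i) at least $c_0d\mathcal N_F$ block calls to $F$, provided $e_F,e_f\le c_0$;

(ii) at least $c_0d\mathcal N_f$ block calls to $\tilde\nabla f$, provided $e_f,\bar e_f\le c_0$.

Statement (i) holds even when $f$ is a known linear function with $f^*=\min_Xf$.

*Proof.* We use $X=(X^\circ)^d$, of diameter $3\sqrt d$, with the random frames of Lemma 4.3. If a mapping acts separately on each block with Hölder exponent $\nu$ and constant $L$, then its Hölder constant on $X$ is at most $Ld^{(1-\nu)/2}$. This follows from the concavity of $x\mapsto x^\nu$.

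(i) Let $C_1\triangleq10^4C_0$ and $\tau\triangleq2C_1\max\{e_F,e_f\}$. For small $c_0$ we have $\tau\le1/4$. Let $J$ be the largest multiple of 16 for which $\gamma=J^{-(1+\nu)/2}\ge C_1\tau e_F$. Such a positive $J$ exists because $C_1\tau e_F\le\tau^2/2\le1/32$. By maximality,

$$\gamma\le2C_1\tau e_F\le\tau^2.$$

Hence Proposition 4.4 applies, and $J\ge\mathcal N_F/(16C_1^4)$.

Let $F_i(x)\triangleq F_{U^{(i)}}(x^{(i)})$ and $f(x)\triangleq\sum_it^{(i)}$. Then $f^*=\min_Xf=0$. Assumption 2.1 holds with $D=3\sqrt d$, $C_f=\sqrt d$, $L_F=C_0d^{(1-\nu)/2}$, and any $L_f$. After rescaling, we may take these to be the prescribed constants. Then $\epsilon_f=3de_f$ and $\epsilon_F\le9C_0de_F$.

Suppose an accurate method makes at most $dJ/32$ block calls to $F$. The dual gap is the sum of the nonnegative block gaps $\mathrm{GAP}_i$. By Proposition 4.4(d), every $(J/16)$-blind block of the output satisfies

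$$\frac{8t^{(i)}}\tau+\frac{64\tau}\gamma\mathrm{GAP}_i\ge1.$$

Sum over the blocks and take the expectation over the frames and the method's randomness. Lemma 4.3 gives

$$\frac d4\le\frac{8\epsilon_f}\tau+\frac{64\tau\epsilon_F}\gamma\le d\Big(\frac{12}{C_1}+\frac{576C_0}{C_1}\Big)<\frac d4,$$

a contradiction.

(ii) We use the classical smoothed maximum construction [7, 18] in each block. Take $F=0$ and $f(x)\triangleq\sum_i\varphi(a(u^{(i)}))$, where

$$\varphi(a)\triangleq\max\Big\{q^Ta-\frac{\|q\|^2}{64J}:\ q\ge0,\ \mathbf 1^Tq=1\Big\}.$$

The gradient $\nabla\varphi(a)$ is the projection of $32Ja$ onto the simplex. Its $j$th entry vanishes if $a_j\le\max_ia_i-1/(32J)$. By (4.1), the block gradient of $f$ is therefore a chain. It has norm at most $\sqrt J/2$ and is $8J^2$-Lipschitz, so its $\mu$-Hölder constant is at most $8J^{(1+3\mu)/2}$. The constants of this instance thus satisfy $C_fD\le\frac32d\sqrt J$ and $L_fD^{1+\mu}\le72dJ^{(1+3\mu)/2}$.

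At a $(J/16)$-blind point, $\varphi\ge a_J-1/(64J)\ge-5/8$. At $u=-\mathbf 1/\sqrt J$, we have $\varphi\le-1$. By Lemma 4.3, the expected suboptimality after $dJ/32$ calls is at least $3d/32$. Rescale $X$ to the prescribed diameter, and multiply $f$ by the largest factor that these bounds allow for the prescribed $C_f$ and $L_f$. The expected suboptimality is then at least

$$\min\Big\{\frac{C_fD}{16\sqrt J},\ \frac{L_fD^{1+\mu}}{768\,J^{(1+3\mu)/2}}\Big\}.$$

For small $c_0$, this exceeds $\epsilon_f$ for some multiple $J$ of 16 with $J\ge32c_0\mathcal N_f$. ∎

Substituting $\epsilon_f\asymp N^{-b_f}$ and $\epsilon_F\asymp N^{-b_F}$ into (1.2), Theorems 3.3 and 4.5 identify all attainable pairs of exponents.

**Corollary 4.6.** Fix $d$ and the constants of Assumption 2.1, and let $b_f,b_F>0$. Suboptimality $O(N^{-b_f})$ and dual gap $O(N^{-b_F})$ can be guaranteed together with $N$ block calls, uniformly in the dimension, if and only if

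$$b_f\le\frac{1+3\mu}2\qquad\text{and}\qquad b_F+\min\{b_f,b_F\}\le\frac{1+\nu}2.$$

**Remark 4.7 (Equal tolerances).** The mapping in the proof of Theorem 4.5(i) has a zero. For $\nu=0$ it is therefore bounded by $L_F$, and it belongs to the class studied in [10]. With $\epsilon_f=\epsilon_F=\epsilon$ and fixed constants, the complexity of (P) is $\Theta(\epsilon^{-4})$ for bounded mappings and $\Theta(\epsilon^{-2})$ for Lipschitz mappings. So the equal-tolerance bounds of [10] and [21], and the general nonsmooth bound of [11], are optimal. These complexities are the squares of those for the VI alone [9, 17].

## 5. Addressing the case where the upper level is a VI

Let $H:X\to\mathbb R^n$ be monotone and satisfy the two bounds that Assumption 2.1(b) imposes on $\tilde\nabla f$. The bilevel problem is to solve $\mathrm{VI}(S,H)$. As in [11, 21], we replace $f(x)-f^*$ by

$$\mathrm{GAP}_H(x)\triangleq\sup_{x^*\in S}H(x^*)^T(x-x^*).$$

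**Theorem 5.1.** For the bilevel VI, the complexity bounds of Theorems 3.3 and 4.5 hold with $H$ in place of $\tilde\nabla f$, and with $\mathcal N_f$ replaced by $\min\{e_f^{-2},\bar e_f^{\,-2/(1+\mu)}\}$.

*Proof.* *Upper bound.* Normalize as in Section 2. Put $\varepsilon=e_f/4$, $\varrho\triangleq(\varepsilon/L_f)^{1/(1+\mu)}$, and $\eta\triangleq\varrho^{1-\mu}/(2L_f)$, so that $\varrho^2=2\eta\varepsilon$. Run Algorithm 2.3 with $A_k=k\eta$ and $z_{-1}=z_0$. Replace steps 1 and 2 by the forward-reflected step of Malitsky and Tam [16]:

$$(z_k,\hat z_k):=\text{Prox}(z_{k-1},g_k),\qquad g_k\triangleq\eta\,(2H(z_{k-1})-H(z_{k-2})).$$

Let $r_j=\|z_j-z_{j-1}\|$ and $h_j=\eta(H(z_j)-H(z_{j-1}))$. Then $h_0=0$ and $\|h_j\|^2\le(\varrho^2+r_j^2)/4$. For every $x^*\in S$,

$$\eta H(z_j)^T(z_j-x^*)=g_j^T(z_j-x^*)+h_j^T(z_j-x^*)-h_{j-1}^T(z_{j-1}-x^*)-h_{j-1}^T(z_j-z_{j-1}).$$

Sum over $j\le k$ and apply (3.1). Bound the remaining terms by

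$$h_k^T(z_k-x^*)\le\|h_k\|^2+V(z_k),\qquad\|h_{j-1}\|r_j\le\|h_{j-1}\|^2+r_j^2/4.$$

The terms in $r_j^2$ cancel. Since $H$ is monotone and $x_k$ is the average of $z_1,\dots,z_k$, we obtain

$$A_kH(x^*)^T(x_k-x^*)\le\frac32+\frac{k\varrho^2}4-\frac{\kappa_k\delta^2}8=\frac32+\frac{\varepsilon A_k}2-\frac{\kappa_k\delta^2}8.$$

This is (3.4) for $\mathrm{GAP}_H$, which is 1-Lipschitz. The loop stops by iteration $\lceil3/\varrho^2\rceil$, and the rest of the proof of Theorem 3.3 applies unchanged.

*Lower bounds.* For linear $f$ and $H=\nabla f$, we have $\mathrm{GAP}_H=f-f^*$. Theorem 4.5(i) therefore gives the bound on calls to $F$.

For calls to $H$, take $F=0$ and lift the map

$$(t,u,w)\mapsto\Big(0,\ \frac{\sqrt J}2Q(a(u)+\mathbf 1),\ 0\Big)$$

to each block through $\Lambda_U$. By Lemma 4.1 and (4.1), this is a monotone chain. Its norm is at most $\sqrt J/2$ and it is $(J/2)$-Lipschitz, so its $\mu$-Hölder constant is at most $J^{(1+\mu)/2}$.

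At the comparison point $u'=-J^{-1/2}(1,\dots,1,\frac12)$, we have $Q(a(u')+\mathbf 1)=(0,\dots,0,\frac3{16})$. Every $(J/16)$-blind point thus has block gap at least $\frac3{32}(\frac12-\sqrt J\zeta)\ge\frac1{25}$. Lemma 4.3 and the rescaling in the proof of Theorem 4.5(ii) complete the argument. ∎

## 6. Conclusions

We have determined, up to absolute constants, how many block evaluations of each mapping are needed for convex optimization over the solutions of a monotone VI, and for bilevel VIs. One deterministic method attains both counts at once. The trade-off produced by iterative regularization is unavoidable when the relative objective tolerance is the larger one, and it disappears when that tolerance is the smaller one.

Unlike the method of [10], ours requires upper bounds on the problem constants. Our bounds count oracle calls rather than projections, and the lower bounds concern high dimension. We have not treated unbounded sets, strongly convex objectives, or noisy oracles such as those in [8, 11]. Sharper rates may also be available under weak sharpness [15].

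## Appendix A. Additional proofs

### A.1. Proof of Lemma 2.4

Write $u,v,u^+$ for $u_j,v_j,u_{j+1}$, and let $r=\|v-u\|$. Then

$$\alpha\|F(v)-F(u)\|\le\tfrac12\rho^{1-\nu}r^\nu\le\tfrac12\max\{\rho,r\}.$$

The first claim follows because $\mathcal P_X$ is nonexpansive. The optimality conditions of the two projections give

$$\begin{aligned}\alpha F(v)^T(u^+-x)&\le V_x(u)-V_x(u^+)-\tfrac12\|u^+-u\|^2,\\ \alpha F(u)^T(v-u^+)&\le\tfrac12\|u^+-u\|^2-\tfrac12\|v-u^+\|^2-\tfrac12r^2.\end{aligned}$$

Add them, and use $\alpha(F(v)-F(u))^T(v-u^+)\le\frac18(\rho^2+r^2)+\frac12\|v-u^+\|^2$. This yields

$$\alpha F(v)^T(v-x)\le V_x(u)-V_x(u^+)+\rho^2/8.$$

Monotonicity of $F$ now gives (2.2). ∎

### A.2. Proof of Lemma 4.1

(a) For every $j$ we have $v_j-G_j(v)\le\lambda(v)$. Equality holds when $Q_j(v)>0$, because then $G_j(v)>0$ and the running maximum is attained at $j$. Also, $\lambda(v)>0$ implies $M(v)=1$. With $G=(G_1,\dots,G_J)$, it follows that for any $v'$,

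$$(v-G(v))^TQ(v)=\lambda(v)\ge(v-G(v))^TQ(v').$$

Add the same inequality with $v$ and $v'$ exchanged. Writing $\Delta$ for differences, we get

$$\Delta Q^T\Delta v\ge\Delta Q^T\Delta G=\sum_{j=1}^J(\Delta G_j-\Delta G_{j-1})\Delta G_j=\tfrac12\|\Delta Q\|^2+\tfrac12(\Delta M)^2.$$

For $v=a+r\mathbf 1$, the left side equals $\Delta Q^T\Delta a+\Delta M\,\Delta r$. This proves monotonicity, and the Cauchy–Schwarz inequality gives the Lipschitz constant 2.

(b) Under the hypothesis, $\lambda(v)$ is determined by $v_1,\dots,v_k$, and $G_j(v)=G_k(v)$ for all $j\ge k$. ∎

### A.3. Proof of Lemma 4.3

Fix the method's random seed, and extend its rules to arbitrary sequences of answers while keeping its budget. Let $k_0=J/16$. Consider an auxiliary run in which, for $k<k_0$, the $(k+1)$st call to block $i$ is answered by $\mathcal O^k_{U^{(i)}}$. Later calls to that block receive the true answers.

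For $0\le k\le k_0$, let $x^{i,k}$ be the $i$th block of the point submitted in the $(k+1)$st call to block $i$. If there is no such call, let it be the $i$th block of the output. Then $x^{i,k}$ is determined by the other frames and by $U^{(i)}_1,\dots,U^{(i)}_k$.

Conditionally on these, each $U^{(i)}_j$ with $j>k$ is uniform on the unit sphere of a subspace of dimension $n_0-k$. Its inner product with a fixed vector of norm at most one has second moment at most $1/(n_0-J)$. By Markov's inequality, $x^{i,k}$ fails to be $k$-blind with probability at most $2J/(\zeta^2(n_0-J))$.

There are at most $dJ$ pairs $(i,k)$. Hence, with probability at least $1/2$, every $x^{i,k}$ is $k$-blind. On this event all auxiliary answers are true answers, so the auxiliary run coincides with the actual run. At least $d/2$ blocks receive at most $k_0$ calls. For each of them the output block is $x^{i,k_0}$, which is $k_0$-blind. ∎
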